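\documentclass[aps,11pt,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{slashed}
\newcommand{\GeV}{~{\rm GeV}}
\newcommand{\TeV}{~{\rm TeV}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{A Light Scalar in the Minimal Dilaton Model in Light of Vacuum Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diphoton excess near 95 GeV keeps open the question of a scalar lighter than the Higgs boson, and the Minimal Dilaton Model (MDM) is one of the simplest models proposed for it.
Existing analyses of this scalar allow the ratio of vacuum expectation values $\eta=v/f$ to reach about 1, but they test vacuum stability without the top-partner loop.
We include this loop and derive a closed-form upper bound on the exponent of the vacuum decay rate.
The bound keeps the full one-loop quark determinant and the top mixing, and needs neither a derivative expansion nor a numerical bounce.
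Requiring the vacuum to survive until today, we find:
(i) For a top partner above 1.3 TeV, $\eta<0.141$ at every scalar mass below 125 GeV and every Higgs-dilaton mixing angle $\theta_S$.
(ii) The large-diphoton region $0.5\lesssim\eta\lesssim1$ is excluded. There the exponent is below 0.6, while about 400 is needed.
(iii) At 95 GeV the diphoton signal strength is below 0.084 for $|\sin\theta_S|\le0.2$. The observed value 0.24 would require a deficit of at least $16\%$ in gluon-fusion rates of the 125 GeV Higgs.
(iv) Among the seven vector-like quark multiplets that can mix with the known quarks, only those containing a charge $5/3$ or $-4/3$ can produce this value through their loop, and they must lie below 2.21 TeV. We give an explicit example.
\end{abstract}

\maketitle

\section{Introduction}

The 125 GeV Higgs boson behaves very much as the Standard Model (SM) predicts.
Its inclusive signal strength was measured to be $1.05\pm0.06$ by ATLAS and $1.002\pm0.057$ by CMS \cite{Higgs}.
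A second, more weakly coupled scalar is nevertheless possible at lower mass.
Both collaborations see a diphoton excess at 95.4 GeV, with local significances of $2.9\sigma$ (CMS) and $1.7\sigma$ (ATLAS) \cite{lowmass}.
Together they correspond to a signal strength $\mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08}$ \cite{BHW}.

A singlet coupled to vector-like quarks is a natural candidate for such a signal \cite{FoxWeiner}.
The Minimal Dilaton Model (MDM) \cite{Abe} is a renormalizable theory of this kind, in which the vacuum expectation value (VEV) $f$ of the singlet gives mass to one top partner.
Liu, Qiao, Wang and Zhu \cite{Liu} scanned its parameters for a scalar of 65--122 GeV and found $\eta=v/f\lesssim1$.
They identified a large-diphoton scenario, typically with $0.5\lesssim\eta\lesssim1$ and $|\sin\theta_S|\lesssim0.2$, and fitted the CMS excess of that time with $\eta\simeq0.6$.
The later study of Wang and Zhu \cite{WangZhu} works with $\eta<1.2$ and $m_{t'}=1.67\TeV$.
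These ranges rest on tree-level vacuum stability and on running without the Yukawa couplings.

However, heavy fermions are known to destabilize scalar potentials \cite{Sher,Blum}.
For a 750 GeV dilaton, Cao et al.\ \cite{Cao} and Agarwal et al.\ \cite{Agarwal} noted that the singlet quartic coupling of the MDM can turn negative near the TeV scale.
They took this as a sign of new dynamics there, and Ref.~\cite{Cao} also observed that more quarks or larger charges ease the problem.
An instability scale alone does not exclude a model, since the vacuum may be long-lived or may be stabilized at higher energy.

In this letter we bound the lifetime itself.
For a light scalar the top-partner loop induces a large cubic coupling, and the vacuum decays through bubbles of size about $(100\GeV)^{-1}$ in which the singlet stays of order $f$.
Fermion determinants in bubble backgrounds have been evaluated numerically \cite{Ai}.
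Here we bound the determinant analytically with the Golden--Thompson inequality, whose direction is the one needed for an exclusion.
The limit on $\eta$ becomes about seven times stronger than in Ref.~\cite{Liu}, and eleven times stronger than the range used in Ref.~\cite{WangZhu}.

Section II fixes the model and the notation.
Section III derives the bounds on the decay exponent and on the diphoton rate.
Section IV applies them, and Section V concludes.

\section{The Minimal Dilaton Model}

The new fields are a real singlet $S$ and a vector-like quark $T$, with \cite{Abe,Liu}
\begin{eqnarray}
{\cal L}&=&{\cal L}_{\rm SM}-\frac12\partial_\mu S\partial^\mu S-V
-\overline T(\slashed D+yS)T-\left[y'\,\overline T_R(q_{3L}\cdot H)+{\rm h.c.}\right],\nonumber\\
V&=&M_H^2|H|^2+\frac{M_S^2}{2}S^2+\frac\kappa2S^2|H|^2+\frac{\lambda_H}{4}|H|^4+\frac{\lambda_S}{24}S^4 .
\label{V}
\end{eqnarray}
The VEVs are $v=246\GeV$ and $f$.
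What matters below is that, at fixed $H$, the potential $V$ is a quadratic polynomial in $S^2$.

The scalars mix by an angle $\theta_S$ into $h$, with $m_h=125.1\GeV$, and a lighter state $s$.
We normalize the fields and define the scalar masses at zero momentum, with the quark loop included.\footnote{The partner loop shifts the pole masses from these values by a relative amount of order $(3y^2/8\pi^2)\,m_h^2/m_{t'}^2$. We neglect this shift and the similar small one from the top loop.}
The curvature of the effective potential along $S$ is then
\begin{equation}
m^2=m_s^2\cos^2\theta_S+m_h^2\sin^2\theta_S\le m_h^2 .
\end{equation}

With $H$ at its VEV, the mass matrix of the top sector is
\begin{equation}
\cM(S)=\begin{bmatrix}d_1&d_2\\0&yS\end{bmatrix},\qquad d_1=\frac{y_tv}{\sqrt2},\quad d_2=\frac{y'v}{\sqrt2}.
\end{equation}
At $S=f$ its singular values are $m_t$ and $m_{t'}$, and the left-handed mixing angle is $\theta_L$.
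We set
\begin{equation}
M^2\equiv y^2f^2=m_t^2\sin^2\theta_L+m_{t'}^2\cos^2\theta_L,\qquad
\xi\equiv\frac{M^2}{m_{t'}^2},\qquad
\ell\equiv\frac{\sin^2\theta_L}{m_t^2}+\frac{\cos^2\theta_L}{m_{t'}^2},
\end{equation}
so that $\cos^2\theta_L\le\xi\le1$.
We also consider variants with $N$ degenerate color triplets of mass $M=yf$ and negligible mixing with the SM quarks.
For these $\xi=1$ and $\ell=1/M^2$.
In all cases $\eta=Nv/f$, and the MDM has $N=1$.

For the couplings we use the leading-order expressions of Ref.~\cite{Liu}.
With $a=-\sin\theta_S$ and $b=\eta\cos\theta_S$, and normalized to the SM, they are
\begin{eqnarray}
&&C_{sVV}=C_{sff}=a,\qquad C_{sgg}=a+b,\qquad C_{s\gamma\gamma}=a-rb,\nonumber\\
&&C_{hVV}=C_{hff}=\cos\theta_S,\qquad C_{hgg}=\cos\theta_S-\eta a .
\label{coup}
\end{eqnarray}
At 95 GeV, $r=0.31$ for a top partner.
For other quarks $r=0.31\,\langle Q^2\rangle/(2/3)^2$, where $\langle Q^2\rangle$ is their mean squared electric charge.

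\section{Vacuum decay and diphoton rates in the MDM}

We work with the Euclidean action $\Gamma$, made of the classical scalar action and the complete one-loop quark determinant, and measured from the vacuum.
The decay rate per unit volume is proportional to $e^{-\cB}$, where $\cB$ is the action at the lowest saddle \cite{Coleman}.
Explicitly, take a continuous family of configurations leading from the vacuum to one with $\Gamma<0$, find the largest $\Gamma$ along it, and minimize over families.
For a local action this gives the usual bounce action \cite{minimax}.
Any one family therefore bounds $\cB$ from above.
We use families with $H$ fixed at its VEV and
\begin{equation}
S=f(1+u),\qquad u\ge0 .
\end{equation}
We write the first three steps for $N=1$. For $N$ unmixed quarks the loop terms simply add.

For $\tau\ge0$ define
\begin{eqnarray}
\Delta&=&\det(\tau+\cM^T\cM)=(\tau+d_1^2)(\tau+y^2S^2)+\tau d_2^2,\nonumber\\
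\rho_R&=&[(\tau+\cM^T\cM)^{-1}]_{22}=(\tau+d_1^2)/\Delta,\nonumber\\
\rho_L&=&[(\tau+\cM\cM^T)^{-1}]_{22}=(\tau+d_1^2+d_2^2)/\Delta .
\end{eqnarray}
Both $\rho_L$ and $\rho_R$ decrease with $\tau$ and with $S^2$.
At $S=f$, their spectral decompositions and the form of $\Delta$ give
\begin{equation}
\frac1{\tau+m_{t'}^2}\le\rho_R\le\frac1{\tau+M^2},\qquad \rho_L\le\ell,\qquad \tau\rho_L\le1 .
\label{rho}
\end{equation}
We abbreviate $\int_p=\int d^4p/(2\pi)^4$, which equals $\int\tau\,d\tau/16\pi^2$ on functions of $\tau=p^2$.

\medskip\noindent(1) \emph{The potential.}
The one-loop potential \cite{CW} is $U=V-6\int_p\ln\Delta$, with the constant chosen so that it vanishes in the vacuum.
Let $\chi=S^2/f^2$.
Three derivatives in $\chi$ remove $V$ and all counterterms.
Since $\partial_\chi\ln\Delta=M^2\rho_R$ and $\Delta$ is linear in $\chi$,
\begin{equation}
\frac{d^3U}{d\chi^3}=-\frac{3M^6}{4\pi^2}\int_0^\infty\tau\rho_R^3\,d\tau .
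\end{equation}
For $\chi\ge1$, Eq.~(\ref{rho}) gives $1/\rho_R\le\tau+m_{t'}^2+(\chi-1)M^2\le\tau+\chi m_{t'}^2$.
Hence
\begin{equation}
\frac{d^3U}{d\chi^3}\le-\frac{3\xi M^4}{8\pi^2\chi}.
\end{equation}
At $\chi=1$ we have $U=dU/d\chi=0$ and $d^2U/d\chi^2=m^2f^2/4$.
Integrating three times and restoring $N$,
\begin{equation}
U\le\frac{m^2f^2}{8}\left[(\chi-1)^2-\frac{3k}{2}G\right],\qquad
k\equiv\frac{N\xi M^4}{\pi^2m^2f^2},
\label{U}
\end{equation}
where $G=\chi^2(\ln\chi-\frac32)+2\chi-\frac12$.
Without quark mixing this is an equality for all $\chi$.

As a function of $u$, $G$ starts as $\frac83u^3$ and has fourth derivative $64+48\ln(1+u)$.
For $u\ge0$ it follows that
\begin{equation}
\tfrac83(u^3+u^4)\le G\le\tfrac83(u^3+u^4)+2u^4\ln(1+u).
\label{G}
\end{equation}
The first inequality gives
\begin{equation}
U\le m^2f^2\left[\frac{u^2}{2}-\frac{k-1}{2}u^3-\frac{4k-1}{8}u^4\right].
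\label{Upoly}
\end{equation}
Thus $k$ measures the loop-induced cubic coupling against the tree-level one.
The two have opposite signs, and no free parameter is left to cancel them once $m$ and $f$ are fixed.

\medskip\noindent(2) \emph{The determinant in a bubble.}
The Dirac operator is $D=\slashed\partial+\cM P_R+\cM^TP_L$, with Hermitian $\gamma$ matrices.
With $E={\rm diag}(0,1)$ in flavor space,
\begin{equation}
D^\dagger D=-\partial^2+W,\qquad W=\cM^T\cM P_R+\cM\cM^TP_L-y(\slashed\partial S)E .
\end{equation}
The masses are real, so the determinant has no phase.
With a Pauli--Villars regulator, three colors contribute
\begin{equation}
\Gamma_F=-\frac32{\rm Tr}\ln D^\dagger D
=\frac32\int_0^\infty\frac{dt}{t}\,(1-e^{-t\Lambda^2})^3\,{\rm Tr}\,e^{-t(-\partial^2+W)} .
\end{equation}
The Golden--Thompson inequality \cite{GT} states that ${\rm Tr}\,e^{-(O_1+O_2)}\le{\rm Tr}\,(e^{-O_1}e^{-O_2})$ for self-adjoint operators bounded below.
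In a periodic box, whose size is afterwards sent to infinity, it gives
\begin{equation}
{\rm Tr}\,e^{-t(-\partial^2+W)}\le\int d^4x\int_p{\rm tr}\,e^{-t[p^2+W(x)]}.
\end{equation}
Equality holds for constant $W$, so the inequality survives the subtraction of the vacuum.

At each point, choose an axis along $\partial S$ and set $z=y|\partial S|=M|\partial u|$.
In the chiral basis, $W$ consists of two copies of a $4\times4$ matrix with diagonal blocks $\cM^T\cM$, $\cM\cM^T$ and off-diagonal blocks $-zE$.
Therefore $\det(\tau+W)=[\Delta^2(1-w)]^2$, with $w=z^2\rho_L\rho_R$.
We restrict to profiles with
\begin{equation}
\ell\,(\partial u)^2\le\tfrac12 .
\label{grad}
\end{equation}
Then $w\le\frac12$ by Eq.~(\ref{rho}), and $W$ is positive.
The weight in the $t$ integral is positive too, so
\begin{equation}
\Gamma_F\le\Gamma_{\rm loc}\equiv-\int d^4x\int_p\left[6\ln\Delta+3\ln(1-w)\right].
\label{loc}
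\end{equation}
The divergences of both sides are the same multiples of $\int{\rm tr}\,W$ and $\int{\rm tr}\,W^2$.
The same counterterms remove them, and Eq.~(\ref{loc}) holds for $\Lambda\to\infty$.
Its first term combines with $V$ into $U$.

\medskip\noindent(3) \emph{The gradient term.}
By our normalization, the coefficient of $\frac12(\partial S)^2$ in $\Gamma$ at the vacuum is 1.
Let it be $1+\zeta$ when $\Gamma_F$ is replaced by $\Gamma_{\rm loc}$.
To find $\zeta$, expand both to second order in $\delta W=(S-f)W'-y(\slashed\partial S)E$, where $W'$ is the $S$ derivative of the mass terms in $W$.
The cross term has zero Dirac trace, and the $(\slashed\partial S)^2$ terms agree at order $\partial^2$.
Only the momentum dependence of the $W'W'$ bubble is missing from $\Gamma_{\rm loc}$.

Let $y_{ij}$ be the entries of $\partial\cM/\partial S$ in the mass basis, so that $\sum y_{ij}^2=y^2$.
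The two chiral blocks of $W'$ have entries $m_iy_{ij}+m_jy_{ji}$ and $m_jy_{ij}+m_iy_{ji}$.
This gives
\begin{eqnarray}
\zeta&=&\frac{3}{16\pi^2}\sum_{ij}\left[(m_i^2+m_j^2)(y_{ij}^2+y_{ji}^2)+4m_im_jy_{ij}y_{ji}\right]J_{ij},\nonumber\\
J_{ij}&=&\int_0^1\frac{\alpha(1-\alpha)\,d\alpha}{\alpha m_i^2+(1-\alpha)m_j^2}.
\end{eqnarray}
The bracket is at most $(m_i+m_j)^2(y_{ij}^2+y_{ji}^2)$.
By the Cauchy--Schwarz inequality, the integrand of $J_{ij}$ is at most $(m_i+m_j)^{-2}$.
Hence $\zeta\le3y^2/8\pi^2$.

Next, $-\ln(1-w)\le w+w^2$ for $0\le w\le\frac12$, and at fixed $z$ the value of $w$ is largest at $S=f$.
At $S=f$ the linear term is already counted in $1+\zeta$.
By Eqs.~(\ref{rho}) and (\ref{grad}), the quadratic term obeys
\begin{equation}
3\int_pw^2\le\frac{3z^4\ell}{16\pi^2}\int_0^\infty\frac{d\tau}{(\tau+M^2)^2}
=\frac{3z^2}{16\pi^2}\,\ell(\partial u)^2\le\frac{3y^2}{16\pi^2}\,\frac{(\partial S)^2}{2}.
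\end{equation}
Collecting the three steps, every profile with $u\ge0$ that obeys Eq.~(\ref{grad}) satisfies
\begin{equation}
\Gamma\le\Gamma_+\equiv f^2\!\int d^4x\left[\frac Z2(\partial u)^2+m^2\Big(\frac{u^2}{2}-\frac{k-1}{2}u^3-\frac{4k-1}{8}u^4\Big)\right],
\quad Z\equiv1+\frac{9Ny^2}{16\pi^2}.
\end{equation}

\medskip\noindent(4) \emph{The bubble.}
Assume $k\ge4$ and take $u=A\,(1+|x|^2/R^2)^{-2}$.
The integrals are elementary:
\begin{equation}
\Gamma_+=\pi^2f^2\left[\frac{4Z}{15}A^2R^2+m^2R^4\left(\frac{A^2}{12}-\frac{k-1}{40}A^3-\frac{4k-1}{336}A^4\right)\right].
\label{GAR}
\end{equation}
This function is stationary at
\begin{equation}
A_*=\frac{20}{3(k-1)},\qquad \frac1{R_*^2}=\frac{5m^2P}{18Z(k-1)^2},\qquad
P\equiv\frac94(k-1)^2+\frac{25}{7}(4k-1).
\end{equation}
Our family first raises $A$ from 0 to $A_*$ at $R=R_*$, and then raises $R$ at $A=A_*$.
On the first leg $\Gamma_+$ increases, because it has only one stationary point with $A>0$.
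On the second leg the last bracket in Eq.~(\ref{GAR}) equals $-A_*^4P/1200$.
So $\Gamma_+$ decreases, and it is negative for $R>\sqrt2R_*$.
The maximum along the family is
\begin{equation}
\Gamma_+(A_*,R_*)=\frac{64\pi^2}{3}\,\frac{Z^2f^2}{m^2P}.
\label{max}
\end{equation}

It remains to check Eq.~(\ref{grad}).
The profile has $(\partial u)^2\le1.08A^2/R^2$.
For $k\ge4$ we have $A_*\le20/9$ and $R_*^{-2}\le2.28\,m^2$.
Hence $(\partial u)^2\le12.2\,m^2$ along the whole family, and $m^2\ell\le1/25$ is sufficient.

The trial profile loses little.
For a potential $\frac12m^2\sigma^2-\frac13g\sigma^3-\frac14\lambda\sigma^4$ and $Z=1$, Eq.~(\ref{max}) reads $(64\pi^2/3)/(g^2/m^2+50\lambda/7)$.
Its limits $211\,m^2/g^2$ and $29.5/\lambda$ are close to the known values $205\,m^2/g^2$ \cite{Linde} and $8\pi^2/3\lambda=26.3/\lambda$ \cite{Fubini}.

\medskip\noindent(5) \emph{The diphoton rate.}
Let $\beta=0.0608$ be the $gg$ branching ratio of a 95 GeV SM Higgs \cite{Liu}.
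Neglecting the $\gamma\gamma$ part of the total width, the gluon-fusion signal strength is
\begin{equation}
\mu_{\gamma\gamma}=\frac{(a+b)^2(a-rb)^2}{(1-\beta)a^2+\beta(a+b)^2}.
\label{mu}
\end{equation}
We call the range $-b\le a\le rb$ \emph{loop-dominated}. It contains $\theta_S=0$.
In this range put $a=-qb$. For any $q_0$,
\begin{equation}
0\le(1-q)(q+r)=(r+q_0^2)(1-q)+(1-q_0)^2q-(q-q_0)^2 .
\end{equation}
We drop the last term, apply the Cauchy--Schwarz inequality with weights $\beta$ and $1-\beta$, and choose $q_0=1/8$.
This gives
\begin{equation}
\mu_{\gamma\gamma}\le Fb^2,\qquad F\equiv\frac{(r+1/64)^2}{\beta}+\frac{(7/8)^4}{1-\beta}.
\label{F}
\end{equation}
Outside this range, with $c=1-r-\beta$,
\begin{equation}
0\le(a+b)(a-rb)=(a+\beta b)(a+cb)-(1-\beta)(r+\beta)b^2 .
\end{equation}
The denominator of Eq.~(\ref{mu}) equals $(a+\beta b)^2+\beta(1-\beta)b^2$, so there
\begin{equation}
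\mu_{\gamma\gamma}\le(a+cb)^2 .
\label{out}
\end{equation}

These steps lead to the following results:
\begin{itemize}
\item If $k\ge4$ and $m^2\ell\le1/25$, then Eq.~(\ref{max}) and $P\ge\frac94k(k+4)$ give
\begin{equation}
\boxed{\;\cB\le\frac{256\pi^4}{27}\,\frac{1}{N\xi\,(k+4)}\left(\frac{f^2}{M^2}+\frac{9N}{16\pi^2}\right)^2,\qquad k=\frac{N\xi M^4}{\pi^2m^2f^2}.\;}
\label{main}
\end{equation}
\item When $M$ or $\xi$ grows, or when $f$ or $m$ falls, $k$ grows and the bound decreases.
One evaluation at a corner of parameter space therefore excludes a whole region.
\item In the MDM at 95 GeV, $F<2.37$ and $c<0.63$. For every mixing angle,
\begin{equation}
\mu_{\gamma\gamma}\le\max\left\{2.37\,\eta^2,\ \big(|\sin\theta_S|+0.63\,\eta\big)^2\right\}.
\label{mumax}
\end{equation}
\end{itemize}

\section{Results and discussions}

All numbers in this section are direct evaluations of the formulas above.
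We use the following inputs:
\begin{itemize}
\item[(1)] The vacuum must have survived until today.
The decay probability is of order $(RH_0)^{-4}e^{-\cB}$, where $H_0$ is the Hubble rate.
For $R^{-1}\sim100\GeV$ this gives the standard requirement $\cB\ge400$ \cite{KLS}.
\item[(2)] Electroweak precision data restrict the top mixing \cite{Liu}.
We allow $|\sin\theta_L|\le0.2$, as in Ref.~\cite{WangZhu}, so $\xi\ge0.96$.
For $m_t=173\GeV$, $m_{t'}\ge1\TeV$ and $m\le m_h$, we have $m^2\ell<0.038$, and Eq.~(\ref{main}) applies.
\item[(3)] Pair-production searches exclude a $t'$ decaying to $bW$, $tZ$ and $th$ below 1.31 TeV (ATLAS \cite{ATLASVLQ}) and 1.48 TeV (CMS \cite{CMSVLQ}).
They do not include $t'\to ts$, whose width at small $\theta_S$ is $\eta^2$ times that of $t'\to th$ \cite{Agarwal}.
We take 1.3 TeV as the reference value, and also show 1 TeV, where the scan of Ref.~\cite{Liu} begins.
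\end{itemize}

\begin{table}[htb]
\caption{Limits on the MDM. The values of $k$ and of the bound on $\cB$ are evaluated at $f=f_0$, $m=125.1\GeV$, $\xi=0.96$ and $M^2=0.96\,m_{t'}^2$. All $f\le f_0$ are excluded. The last two columns are upper limits on $\mu_{\gamma\gamma}$ at 95 GeV.}
\label{tab1}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$m_{t'}\ge$ (TeV) & $f_0$ (TeV) & $k$ & $\cB\le$ & $\eta<$ & $\theta_S=0$ & $|\sin\theta_S|\le0.2$\\ \hline
1.00 & 1.19 & 4.04 & 281 & 0.207 & 0.068 & 0.110\\ \hline
1.30 & 1.75 & 5.34 & 390 & 0.141 & 0.032 & 0.084\\ \hline
1.48 & 2.05 & 6.54 & 386 & 0.120 & 0.023 & 0.076\\ \hline
1.67 & 2.39 & 7.80 & 392 & 0.103 & 0.017 & 0.071\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab1} lists the limits on the MDM. They have the following consequences:
\begin{itemize}
\item For $m_{t'}\ge1.3\TeV$ the model needs $f>1.75\TeV$, that is $\eta<0.141$.
This holds for every $m_s<m_h$ and every $\theta_S$.
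At the mass used in Ref.~\cite{WangZhu}, the range $\eta<1.2$ shrinks to $\eta<0.103$.
\item The large-diphoton region of Ref.~\cite{Liu} is excluded by a wide margin.
For $\eta\ge0.5$ and $m_{t'}\ge1.3\TeV$, Eq.~(\ref{main}) gives $\cB<0.6$.
At the point $m_s=95\GeV$, $\eta=0.6$, $\theta_S=0$, with $\theta_L=0$ and $m_{t'}=1.3\TeV$, we find $k\simeq191$ and $\cB<0.12$.
By Eq.~(\ref{Upoly}), the potential there is already below the vacuum at $S=f+2.2\GeV$.
\item At zero mixing the diphoton rate is less than a seventh of the observed one.
By Eq.~(\ref{mumax}), $\mu_{\gamma\gamma}\ge0.24$ requires $|\sin\theta_S|>0.40$.
\item Such a mixing suppresses the 125 GeV rates for either sign of $\theta_S$.
From Eq.~(\ref{coup}),
\begin{equation}
(a+cb)^2+C_{hgg}^2=1+\eta^2(c^2\cos^2\theta_S+a^2)-2(1-c)\,\eta a\cos\theta_S\le1+\eta^2+(1-c)\eta .
\end{equation}
The right side is below 1.073.
By Eq.~(\ref{out}), $\mu_{\gamma\gamma}\ge0.24$ then implies $C_{hgg}^2<0.84$, in addition to $\cos^2\theta_S<0.84$.
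The gluon-fusion signal strength of $h$ in any tree-level decay is a weighted harmonic mean of these two numbers, so it is also below 0.84.
This is in tension with the measurements \cite{Higgs}, although we have not made a global fit.
\end{itemize}

We next ask which quarks could replace the top partner.
Seven vector-like multiplets can mix with the SM quarks through Yukawa couplings to $H$ \cite{Handbook}.
Their members $X,T,B,Y$ have charges $5/3$, $2/3$, $-1/3$, $-4/3$.
We consider the loop-dominated range with $|\sin\theta_S|\le0.3$, so that $m<100\GeV$ for $m_s=95.4\GeV$.
By Eq.~(\ref{F}), $\mu_{\gamma\gamma}\ge0.24$ requires
\begin{equation}
f\le f_1=Nv\sqrt{F/0.24}.
\end{equation}
Equation~(\ref{main}), evaluated at $f=f_1$ and $m=100\GeV$, then excludes all $M\ge M_{\rm max}$.

\begin{table}[htb]
\caption{Largest VEV $f_1$ and quark mass $M_{\rm max}$ compatible with a loop-dominated signal $\mu_{\gamma\gamma}\ge0.24$ and with $\cB\ge400$. The last three columns are rounded up.}
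\label{tab2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Multiplet & $N$ & $\langle Q^2\rangle$ & $F$ & $f_1$ (TeV) & $M_{\rm max}$ (TeV)\\ \hline
$T$ & 1 & 4/9 & 2.37 & 0.78 & 0.71\\ \hline
$B$ & 1 & 1/9 & 0.77 & 0.45 & 0.54\\ \hline
$(T,B)$ & 2 & 5/18 & 1.35 & 1.17 & 0.74\\ \hline
$(B,Y)$ & 2 & 17/18 & 8.11 & 2.87 & 1.51\\ \hline
$(T,B,Y)$ & 3 & 7/9 & 5.75 & 3.62 & 1.63\\ \hline
$(X,T,B)$ & 3 & 10/9 & 10.91 & 4.98 & 2.09\\ \hline
$(X,T)$ & 2 & 29/18 & 22.0 & 4.72 & 2.21\\ \hline
\end{tabular}
\end{table}

The results are in Table~\ref{tab2}. We observe the following:
\begin{itemize}
\item The three multiplets with ordinary charges would have to lie below 0.75 TeV.
The ATLAS limits are 1.31, 1.22 and 1.37 TeV for $T$, $B$ and $(T,B)$ \cite{ATLASVLQ}, so all three are excluded.
\item A few copies of the top partner do not help.
For $N=3$ and $M\ge1.3\TeV$ we get $f_1=2.32\TeV$ and $\cB<173$, and the bound is smaller for $N=2$.
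At least four copies are needed.
\item A single multiplet must therefore contain $X$ or $Y$, and must be lighter than 2.21 TeV.
\end{itemize}

The last option can be realized.
Take the $(X,T)$ doublet with
\begin{equation}
f=4.5\TeV,\qquad M=1.7\TeV,\qquad m_s=95.4\GeV,\qquad\theta_S=0 .
\end{equation}
This mass is above the ATLAS limit of 1.59 TeV for degenerate doublets \cite{ATLASX}.
Equation~(\ref{mu}) gives $\mu_{\gamma\gamma}=r^2\eta^2/\beta\simeq0.25$, and $k\simeq9.2$.

To show that this vacuum is long-lived we need a lower bound on $\cB$.
For this step only, we use the leading order of the derivative expansion, that is, canonical kinetic terms and the potential $U$.
The Higgs direction separates, and has no instability at the field values considered.
For $0\le S\le f$ we have $G\le0$, so $U\ge0$.
For $S\ge f$ we use Eq.~(\ref{U}) as an equality, the second inequality in Eq.~(\ref{G}), and $4u^2-4(k-1)u^3\ge-(k-1)^2u^4$.
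They give
\begin{equation}
U\ge-\frac{\lambda_*}{4}(S-f)^4,\qquad \lambda_*=\frac{m^2k}{2f^2}\left(k+2+3\ln\frac{S_{\rm max}}{f}\right),\qquad S\le S_{\rm max}.
\end{equation}
Comparison with the pure quartic theory \cite{Fubini,SatoTakimoto} gives $\cB\ge8\pi^2/3\lambda_*$.
For $S_{\rm max}=10f$ we find $\lambda_*<0.0375$ and $\cB>700$.
The vacuum is thus safe against all bubbles with fields below 45 TeV.
Since $s$ has no tree-level coupling to $Z$ bosons here, this example addresses the diphoton excess only.

Finally, we state the limits of the argument:
\begin{itemize}
\item Equation~(\ref{main}) is an inequality for the one-loop action defined in Section III. It omits scalar and gauge loops.
At the boundary of the allowed region $y\simeq0.7$, so the theory is weakly coupled.
The limit is also insensitive to corrections: $f_0$ scales roughly as the third or fourth root of the loop coefficient, so a $20\%$ change in that coefficient moves $f_0$ by at most about $7\%$.
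\item Where the bound gives $\cB\lesssim1$, it should not be read as a precise rate.
The scalar loop parameter $g^2/16\pi^2m^2$ is then of order one or larger.
There is no weakly coupled vacuum in which the couplings (\ref{coup}) could be trusted.
\item Our bubbles have $S<3.3f$ and $R^{-1}<1.6\,m$.
Physics that only turns the potential around at larger fields does not remove them, and the cubic coupling itself must be cancelled.
A term $(S^2-f^2)^3/\Lambda_6^2$ does so for $\Lambda_6\simeq4\pi f^3/M^2$.
This is about 0.5 TeV for $\eta=0.6$ and $M=1.3\TeV$, well below the quark mass.
New bosons or a strongly coupled sector could supply such a term.
Our limits apply to the renormalizable potential (\ref{V}), which is the one used in Refs.~\cite{Liu,WangZhu}.
They do not apply to dilaton effective theories with a different potential, such as the one recently fitted to the excess in Ref.~\cite{glueball}.
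\end{itemize}

\section{Conclusion}

We have studied the lifetime of the electroweak vacuum in the MDM with a light scalar.
The top-partner loop that generates the gluon and photon couplings of the singlet also fixes its cubic self-coupling.
From the Golden--Thompson inequality and an explicit family of bubbles we obtained the closed-form bound (\ref{main}) on the decay exponent.
At one loop, our conclusions are:
\begin{itemize}
\item For $m_{t'}\ge1.3\TeV$, a long-lived vacuum requires $\eta<0.141$, compared with the earlier $\eta\lesssim1$.
\item The large-diphoton region $0.5\lesssim\eta\lesssim1$, including the fit at $\eta\simeq0.6$, is excluded.
\item At 95 GeV, $\mu_{\gamma\gamma}<0.084$ for $|\sin\theta_S|\le0.2$.
The observed central value requires $|\sin\theta_S|>0.40$, and gluon-fusion rates of the 125 GeV Higgs below 0.84 of their SM values in all tree-level decays.
\item A loop-dominated signal of the observed size from one of the seven multiplets requires a quark of charge $5/3$ or $-4/3$ below 2.21 TeV.
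The $(X,T)$ doublet at 1.7 TeV is an example.
\end{itemize}
If the excess persists, searches for these exotic quarks up to about 2.2 TeV will test this explanation.

\end{document}
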